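# The conditional preorder without conditionals: an exact enrichment criterion, and Cauchy–Schwarz from a fair coin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore, Román, Sobociński and Széles proved that the conditional preorder enriches every partial Markov category. We replace their hypothesis by a necessary and sufficient one, and determine what it means for subprobability kernels on arbitrary measurable spaces. We then strengthen the conclusion. In the presence of a fair coin, the enrichment satisfies the Cauchy–Schwarz inequality up to any factor $q<1$, and Bayesian updating increases validity in the same sense. The factor cannot be removed in general. Finally, we answer their question on antisymmetry in the negative.

## 1. Introduction

### Previous results

In a copy-discard (CD) category, write $f\sqsubseteq g$ if $f$ is obtained by weighting $g$ with an effect on its input and output. The main theorem of [1, Theorem 3.3] says:

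> If a CD category has conditionals (that is, it is a *partial Markov category*), then composition and tensor are monotone for $\sqsubseteq$.

Recent work uses the theorem in this form [5, Proposition 2.11]. A second sufficient condition is due to Fritz, Gonda, Lorenzin, Perrone and Shah Mohammed: positive quasi-Markov categories are enriched by the restriction order [2, Proposition 2.16]. See also [3] and [4, §8]. Cornish and Wang [6] study a different preorder, which comes from an assumed addition of morphisms.

In [1, §5], Cauchy–Schwarz is an additional axiom. Its consequence, the means inequality, is used to show that updating increases validity, provided nonzero scalars are cancellative.

Section 6 of [1] asks three questions, which to my knowledge have remained open.

1. What conditions are necessary for $\sqsubseteq$ to be an enrichment?
2. Do the Cauchy–Schwarz and means inequalities follow from a more fundamental principle?
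3. Is $\sqsubseteq$ antisymmetric whenever the identity is the only invertible scalar?

### New results

**Theorem A (§3).** In any CD category, $\sqsubseteq$ is an enrichment if and only if effects have conditional expectations. Monotonicity of composition on either one side already implies enrichment.

This criterion has a short proof and contains both enrichment theorems above. The next result shows that it applies strictly beyond partial Markov categories.

**Theorem B (§4).** Consider a class of measurable spaces that contains the finite discrete spaces and is closed under finite products and spaces of subprobability measures. Then $\sqsubseteq$ enriches the subprobability kernels between these spaces if and only if, on each space, some countably generated sub-σ-algebra determines all finite measures. There is a largest such class, and its category of kernels does not have conditionals.

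A fair coin (§5) is a structure whose definition involves no inequalities. It lets us multiply morphisms by dyadic rationals in $[0,1]$. Write $f\lesssim g$ if $qf\sqsubseteq g$ for every dyadic $q\in[0,1)$. Call the category *Archimedean* if $f\lesssim g$ implies $f\sqsubseteq g$.

**Theorem C (§§5–6).** Suppose that $\sqsubseteq$ is an enrichment and that there is a fair coin. Then the following hold for $\lesssim$, and hence for $\sqsubseteq$ in the Archimedean case:

- updating increases validity, with no cancellativity assumption;
- given comparators, the Cauchy–Schwarz and means inequalities;
- given comparators, every homogeneous polynomial inequality $P\le Q$ that is valid on $\mathbb R_{\ge0}^n$ and has $Q>0$ away from the origin (Theorem 7).

One cannot replace $\lesssim$ by $\sqsubseteq$ in general. There is a poset-enriched discrete partial Markov category with a fair coin, whose scalars are totally ordered and whose nonzero scalars are cancellative, in which an update strictly *decreases* validity.

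The coin is an assumption that [1] does not make. In exchange, no inequality is assumed.

**Theorem D (§7).** The answer to question 3 is no. It remains no for discrete partial Markov categories with scalars $[0,1]$ that satisfy Cauchy–Schwarz. It also remains no if there is only one scalar and $\sqsubseteq$ is antisymmetric on all effects.

## 2. Conventions

A CD category is a symmetric monoidal category, taken to be strict, with commutative comonoids $(\delta_X,\varepsilon_X)$ compatible with $\otimes$. Composition $f;g$ is diagrammatic.

*Effects* are morphisms $X\to I$. They form a commutative monoid under $pp'=\delta;(p\otimes p')$. An effect on a tensor factor is regarded as an effect on the whole tensor by discarding the other factors. *Scalars* are morphisms $I\to I$. Put $|f|=f;\varepsilon$.

We use the usual variable notation for string diagrams [7]. A repeated variable is a copied wire, and $\sum$ marks a wire that is not an output. No addition is implied by this notation.

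A *weight* for $g:X\to Y$ is an effect $r$ on $Y\otimes X$. Define
$$(g\cdot r)(y|x)=g(y|x)\,r(y,x).$$
This is $g\triangleleft r$ in [1]. The comonoid laws give $g\cdot\varepsilon=g$ and $(g\cdot r)\cdot s=g\cdot(rs)$. The *conditional preorder* is
$$f\sqsubseteq g\iff f=g\cdot r\ \text{ for some weight } r.$$
It is an *enrichment* if composition and tensor are monotone in each argument.

A morphism is *total* if $|f|=\varepsilon$, *quasi-total* if $f\cdot|f|=f$, and *deterministic* if it commutes with copying.

Let $\pi=\mathrm{id}_Y\otimes\varepsilon_Z$. A *conditional* of $h:X\to Y\otimes Z$ is a quasi-total $c:Y\otimes X\to Z$ with
$$h(y,z|x)=(h;\pi)(y|x)\,c(z|y,x).$$

*Comparators* are commutative associative maps $\mu_Y:Y\otimes Y\to Y$, compatible with $\otimes$, such that $\delta;\mu=\mathrm{id}$ and $(\delta\otimes\mathrm{id});(\mathrm{id}\otimes\mu)=\mu;\delta$. A partial Markov category with comparators is *discrete*.

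Given comparators and $f,g:X\to Y$, put
$$f*g=\delta;(f\otimes g);\mu,\qquad \hat g=(\mathrm{id}_Y\otimes g);\mu;\varepsilon .$$
Discarding one output in the Frobenius law gives
$$((f\otimes g);\mu)(y|x,x')=f(y|x)\,\hat g(y,x').\tag{1}$$
In particular $f*g=f\cdot\hat g$. Since $*$ is commutative, it follows that
$$f*g\sqsubseteq f,\qquad (f\cdot r)*(g\cdot s)=(f*g)\cdot(rs).\tag{2}$$

## 3. The enrichment criterion

Say that *effects have conditional expectations* if, for all $h:X\to Y\otimes Z$ and $p:Z\to I$, there is a weight $r$ with
$$h;(\mathrm{id}_Y\otimes p)=(h;\pi)\cdot r.\tag{CE}$$
For kernels, $r(y,x)$ is a version of the expectation of $p(z)$ given $y$ and $x$.

**Theorem 1 (Theorem A).** In a CD category the following are equivalent.

1. $\sqsubseteq$ is an enrichment.
2. Precomposition with any morphism is monotone.
3. Postcomposition with any morphism is monotone.
4. (CE) holds.

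*Proof.* Clearly 1 implies 2 and 3.

2⇒4. We always have $\mathrm{id}\otimes p=\pi\cdot p\sqsubseteq\pi$. Precompose with $h$.

3⇒4. We always have $h\cdot p\sqsubseteq h$. Postcompose with $\pi$ and use $(h\cdot p);\pi=h;(\mathrm{id}\otimes p)$.

4⇒1. The tensor is always monotone, because $(g\cdot r)\otimes k=(g\otimes k)\cdot r$, and symmetrically. For composition, take $k:W\to X$, $g:X\to Y$, $l:Y\to Z$ and a weight $r$ for $g$. Define $h:W\to Z\otimes(Y\otimes X)$ by
$$h(z,y,x|w)=k(x|w)\,g(y|x)\,l(z|y).$$
By (CE),
$$k;(g\cdot r);l=h;(\mathrm{id}_Z\otimes r)\ \sqsubseteq\ h;(\mathrm{id}_Z\otimes\varepsilon)=k;g;l.\qquad\square$$

If $c$ is a conditional of $h$, then $r=c;p$ satisfies (CE). This recovers [1, Theorem 3.3].

The criterion also gives an exact form of [2, Proposition 2.16]. A CD category is *quasi-Markov* if all its morphisms are quasi-total. All effects are then idempotent. The *restriction order* is defined by $f\preceq g\iff f=g\cdot|f|$.

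**Corollary 2.** In a quasi-Markov category the following are equivalent.

- (a) $\preceq$ is an enrichment.
- (b) $g\cdot p=g\cdot(g;p)$ for all $g:X\to Y$ and $p:Y\to I$.
- (c) $\preceq$ and $\sqsubseteq$ coincide.

*Proof.* (a)⇒(b). Precomposing $\mathrm{id}\cdot p\preceq\mathrm{id}$ with $g$ gives $g\cdot p\preceq g$, which is (b).

(b)⇒(c). Given a weight $r$ for $g$, apply (b) to $\delta;(g\otimes\mathrm{id}_X)$ and $r$, and discard the output $X$. This gives $g\cdot r=g\cdot|g\cdot r|$. So $\sqsubseteq$ implies $\preceq$. The converse is immediate.

(c)⇒(a). For $h,p$ as in (CE), condition (c) gives $h\cdot p=h\cdot|h\cdot p|$. The last weight depends only on the input, so postcomposing with $\pi$ gives (CE). Apply Theorem 1. ∎

Positivity says that $g;\delta;(\mathrm{id}\otimes k)=\delta;(g\otimes(g;k))$ whenever $g;k$ is deterministic. Condition (b) is the special case where $k$ is an effect.

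The category of relations is quasi-Markov and has conditionals, but violates (b): take the full state on two points and a singleton predicate. So conditionals alone do not make the two orders agree, and the last proposition of §3 in the arXiv text of [1] needs a hypothesis such as (b).

## 4. Kernels on arbitrary measurable spaces

Let $\mathcal MY$ be the space of subprobability measures on $Y$, with the σ-algebra generated by the evaluations $\mathrm{ev}_A:\nu\mapsto\nu(A)$.

A sub-σ-algebra $\Sigma_0\subseteq\Sigma_Y$ is *determining* if finite measures on $Y$ that agree on $\Sigma_0$ are equal. Call $Y$ *countably determined* if it has a countably generated determining sub-σ-algebra.

Every countably generated space is countably determined. An uncountable set with the countable–cocountable σ-algebra is not, since countably many of its measurable sets cannot separate all Dirac measures.

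**Theorem 3 (Theorem B).** Let $\mathcal K$ be a class of measurable spaces that contains the finite discrete spaces and is closed under finite products. Let $\mathsf{Sub}(\mathcal K)$ be the CD category of subprobability kernels between its members.

- (a) If all members are countably determined, then $\sqsubseteq$ is the pointwise order of measures. In particular it is an enrichment.
- (b) If $\mathcal K$ is closed under $\mathcal M$ and $\sqsubseteq$ is an enrichment, then all members are countably determined.
- (c) The class of all countably determined spaces is closed under finite products and $\mathcal M$. Its category of kernels does not have conditionals.

*Proof.* (a) Weights take values in $[0,1]$, so $f\sqsubseteq g$ implies $f\le g$ pointwise. For the converse we use Doob's martingale construction of densities [9].

Let $f\le g:X\to Y$. Choose successively refining finite partitions that generate a determining $\Sigma_0\subseteq\Sigma_Y$. For $y$ in a cell $A$ of the $n$-th partition, put
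$$r_n(y,x)=f(A|x)/g(A|x),\qquad 0/0=0.$$
Then $r=\limsup r_n$ is jointly measurable and takes values in $[0,1]$. For each $x$, bounded martingale convergence shows that $r(\cdot,x)$ is a density of $f(\cdot|x)$ with respect to $g(\cdot|x)$ on $\Sigma_0$. So $f(\cdot|x)$ and $(g\cdot r)(\cdot|x)$ agree on $\Sigma_0$, and hence are equal.

(b) Let $Y\in\mathcal K$ and $X=\mathcal MY\times\mathcal MY$. Define $h:X\to Y\times\{0,1\}$ by
$$h(A\times\{i\}\mid\nu_0,\nu_1)=\tfrac12\nu_i(A).$$
Apply (CE) to the indicator of $0$. This gives a jointly measurable $r:Y\times X\to[0,1]$ with
$$\nu_0(A)=\int_A r(y,\nu_0,\nu_1)\,(\nu_0+\nu_1)(dy)\qquad(A\in\Sigma_Y).\tag{3}$$
Every set in a product σ-algebra lies in the σ-algebra generated by countably many rectangles. So $r$ is $\Sigma_0\otimes\Sigma_X$-measurable for some countably generated $\Sigma_0\subseteq\Sigma_Y$.

Suppose that $\nu_0$ and $\nu_1$ agree on $\Sigma_0$. The section $r(\cdot,\nu_0,\nu_1)$ is $\Sigma_0$-measurable, so (3) for $A\in\Sigma_0$ forces it to equal $\frac12$ almost everywhere for $\nu_0+\nu_1$. Then (3) for all $A$ gives $\nu_0=\nu_1$. Rescaling handles arbitrary finite measures.

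(c) We first show that $\Sigma_0$ is determining if and only if:

> (†) for every finite measure $\nu$, each measurable set agrees $\nu$-a.e. with a set in $\Sigma_0$.

If (†) holds, apply it to the sum of the two measures being compared. Conversely, let $\Sigma_0$ be determining and $A$ measurable. Let $\varphi$ be a $\Sigma_0$-measurable density of $(1_A\nu)|_{\Sigma_0}$ with respect to $\nu|_{\Sigma_0}$. The measures $\varphi\nu$ and $1_A\nu$ agree on $\Sigma_0$, hence everywhere. So $A=\{\varphi=1\}$ almost everywhere.

For a product, apply (†) to the two marginals. Every measurable rectangle then agrees a.e. with a rectangle of the two determining σ-algebras. The sets that agree a.e. with a set in their product form a σ-algebra, so (†) holds for that product.

For $\mathcal MY$, let $\Sigma_0'$ be generated by the $\mathrm{ev}_A$ with $A\in\Sigma_0$. By the monotone class theorem, it suffices to let $A$ range over a countable algebra generating $\Sigma_0$. So $\Sigma'_0$ is countably generated.

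Given a finite measure $\Pi$ on $\mathcal MY$, put $\bar\nu(A)=\int\nu(A)\,\Pi(d\nu)$. For $A\in\Sigma_Y$ choose $A_0\in\Sigma_0$ with $\bar\nu(A\triangle A_0)=0$. Then $\mathrm{ev}_A=\mathrm{ev}_{A_0}$ holds $\Pi$-a.e. So $\Sigma_0'$ satisfies (†).

The failure of conditionals is a classical example in the style of Dieudonné [10]. Let $Z\subseteq[0,1]$ have outer Lebesgue measure $1$ and inner measure $0$. Give it the trace Borel σ-algebra, which is countably generated, and the probability measure $E\cap Z\mapsto\mathrm{Leb}(E)$. Let $h$ be the image of this measure in $[0,1]\times Z$ under $z\mapsto(z,z)$.

The first marginal of $h$ is Lebesgue measure, and the diagonal is measurable with mass $1$. A conditional $c$ would therefore satisfy $c(\{y\}\cap Z\mid y)=1$ on a conull Borel set of points $y$. That set would be contained in $Z$, a contradiction. ∎

## 5. Inequalities from a fair coin

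A CD category *has a fair coin* if it has the following data.

- Zero morphisms $0:X\to Y$, absorbing for composition and tensor.
- An object $B$ with total deterministic states $b_0,b_1:I\to B$, such that the maps $b_i\otimes\mathrm{id}_X$ exhibit $B\otimes X$ as a coproduct $X+X$ for every $X$.
- A total state $c:I\to B$ with $c;[b_1,b_0]=c$.

Examples are $\mathsf{Sub}(\mathcal K)$, relations, and nonnegative real matrices.

**Throughout this section, the category has a fair coin and $\sqsubseteq$ is an enrichment.**

### Dyadic combinations

For $f,g:X\to Y$ put $f\oplus g=(c\otimes\mathrm{id}_X);[f,g]$. The next lemma says that hom-sets are ordered midpoint algebras.

**Lemma 4.** The operation $\oplus$ is idempotent, commutative and monotone. Composition and tensor preserve it in each argument. It is also *medial*:
$$(f_{00}\oplus f_{01})\oplus(f_{10}\oplus f_{11})=(f_{00}\oplus f_{10})\oplus(f_{01}\oplus f_{11}).$$

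*Proof.* Precomposing with the two injections verifies
$$[f,f]=\varepsilon_B\otimes f,\qquad [g,f]=([b_1,b_0]\otimes\mathrm{id});[f,g],$$
$$(\mathrm{id}_B\otimes k);[f,g];l=[k;f;l,\ k;g;l],\qquad [f,g]\otimes k=[f\otimes k,\ g\otimes k].$$
These identities give idempotence, commutativity and the preservation statements.

Let $\varphi:B\otimes B\otimes X\to Y$ restrict to $f_{ij}$ along $b_i\otimes b_j$. Both sides of the medial law equal $(c\otimes c\otimes\mathrm{id});\varphi$, by inserting the two coins in either order.

For monotonicity, let $r,s$ be weights for $f,g$. The coproduct property gives an effect $w$ on $Y\otimes B\otimes X$ that restricts to $r,s$ along $b_0,b_1$. Since the $b_i$ are deterministic,
$$[f\cdot r,\,g\cdot s]=[f,g]\cdot w\sqsubseteq[f,g].$$
Now precompose with $c\otimes\mathrm{id}$. ∎

Define the *average* of a list of $2^n$ morphisms by a balanced binary tree of $\oplus$'s. It is invariant under all permutations of the list. For $n=1$ this is commutativity. For $n\ge2$, induction allows every permutation within each half, and mediality exchanges the second and third quarters. Conjugating a transposition between the first two quarters by this exchange gives a transposition between the halves. These permutations generate the symmetric group. By idempotence, repeating every entry twice also leaves the average unchanged.

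Hence, for dyadic $\lambda_i\ge0$ with sum at most $1$, there is a well-defined morphism $\sum_i\lambda_if_i$. It is the average of a list in which $f_i$ has frequency $\lambda_i$ and the remaining entries are $0$. The following rules hold.

- Nested combinations expand as usual, because an average of averages of equal length is the average of the concatenated list.
- Composition, tensor, weighting and $*$ preserve combinations in each argument.
- Combinations are monotone in the $f_i$. They are also monotone in the $\lambda_i$, because $0=f\cdot0\sqsubseteq f$.

In particular, $\lesssim$ is preserved by composition, and $f\lesssim g\sqsubseteq h$ implies $f\lesssim h$.

We do not assume that $\frac12$ can be cancelled. The next lemma is the substitute.

**Lemma 5.** Suppose that for every dyadic $q\in[0,1)$ there is a $k$ with $2^{-k}qf\sqsubseteq2^{-k}g$. Then $f\lesssim g$.

*Proof.* Fix $q$ and its $k$, and put $f'=qf$. For $n\ge k$, take a list of length $2^n$ with $2^k-1$ zeros and $m=2^n-2^k+1$ copies of $f'$.

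Permute the list so that its first $2^k$ entries are one copy of $f'$ and the zeros. This block has average $2^{-k}f'\sqsubseteq2^{-k}g$. So replacing that copy of $f'$ by $g$ can only increase the average of the whole list.

Reusing the same zeros, replace all $m$ copies in turn. We obtain
$$\frac m{2^n}\,qf\ \sqsubseteq\ \frac m{2^n}\,g\ \sqsubseteq\ g.$$
The factor $qm/2^n$ can be made arbitrarily close to $1$. ∎

### The exchange inequality

The following is the central estimate. Over the reals it is the inequality between arithmetic and geometric means, usually proved from $(x-y)^2\ge0$. Here we have no subtraction, and we use densities instead.

**Theorem 6.** Let $F,G:X\to Y$, and let $r,s$ be weights with $F\cdot r=G\cdot s$. Call this morphism $K$. Then
$$K\ \lesssim\ (F\cdot s)\oplus(G\cdot r).$$

*Proof.* Write $L$ for the right-hand side and put $T=F\oplus G$. By monotonicity, $\frac12F\sqsubseteq T$ and $\frac12G\sqsubseteq T$. Choose weights $u,v$ with
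$$T\cdot u=\tfrac12F,\qquad T\cdot v=\tfrac12G.$$
For $w=u\oplus v$ we get $T\cdot w=\frac12T$. Since weights commute,
$$H\cdot w^N=2^{-N}H\qquad\text{for every }H\sqsubseteq T.\tag{4}$$
This applies to both of
$$\tfrac12K=T\cdot(ur)=T\cdot(vs),\qquad \tfrac12L=T\cdot(us\oplus vr).\tag{5}$$

Fix $N\ge1$ and put $K_j=(\frac12K)\cdot(u^{N-j}v^j)$ for $0\le j\le N$. Expanding $w^N$ in (4) gives
$$2^{-N-1}K=\sum_{j=0}^N2^{-N}\binom NjK_j\tag{6}$$
and
$$2^{-N-1}L=\sum_{j=0}^N2^{-N-1}\binom Nj\,T\cdot(s\,u^{N-j+1}v^j)\ +\ \sum_{j=0}^N2^{-N-1}\binom Nj\,T\cdot(r\,u^{N-j}v^{j+1}).$$
By (5),
$$T\cdot(s\,u^{N-j+1}v^j)=K_{j-1}\quad(j\ge1),\qquad T\cdot(r\,u^{N-j}v^{j+1})=K_{j+1}\quad(j\le N-1).$$
Replace the two remaining terms by $0$ and reindex. With $\binom N{-1}=\binom N{N+1}=0$, we obtain
$$\sum_{j=0}^N2^{-N-1}\left[\binom N{j+1}+\binom N{j-1}\right]K_j\ \sqsubseteq\ 2^{-N-1}L.\tag{7}$$

The coefficients satisfy
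$$\frac{\binom N{j+1}+\binom N{j-1}}{\binom Nj}=\frac{N+1}{j+1}+\frac{N+1}{N-j+1}-2\ \ge\ \frac{4(N+1)}{N+2}-2=\frac{2N}{N+2}.$$
Given a dyadic $q\in[0,1)$, choose $N$ with $q\le N/(N+2)$. Comparing coefficients in (6) and (7) gives $2^{-N-1}qK\sqsubseteq2^{-N-1}L$. Apply Lemma 5. ∎

### Polynomial inequalities

We use Pólya's theorem [11]: if a real homogeneous polynomial $R$ is positive on $\mathbb R^n_{\ge0}\setminus\{0\}$, then $(x_1+\dots+x_n)^NR$ has nonnegative coefficients for all large $N$.

**Theorem 7.** Let $P,Q$ be homogeneous polynomials of degree $d\ge1$ in $n$ variables. Assume that each has nonnegative dyadic coefficients with sum at most $1$, that $P\le Q$ on $\mathbb R^n_{\ge0}$, and that $Q>0$ there away from the origin. If the category has comparators, then for all $f_1,\dots,f_n:X\to Y$,
$$P(f_1,\dots,f_n)\lesssim Q(f_1,\dots,f_n),$$
where products are interpreted by $*$. For effects, comparators are not needed.

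*Proof.* Choose $k$ with $2^k\ge n$. Put $\ell=2^{-k}(x_1+\dots+x_n)$ and $T=\ell(f)$. Choose weights $u_i$ with $T\cdot u_i=2^{-k}f_i$. Then $T\cdot\ell(u)=2^{-k}T$.

Let $S=T^{*d}$. By (2),
$$S\cdot\ell(u)=2^{-k}S,\qquad S\cdot P(u)=2^{-kd}P(f),\qquad S\cdot Q(u)=2^{-kd}Q(f).$$
For dyadic $q\in[0,1)$ we have $Q-qP\ge(1-q)Q>0$ away from the origin. By Pólya's theorem, $qP\ell^N\le Q\ell^N$ coefficientwise for some $N$. Evaluate both polynomials at $u$ and weight $S$ by the results:
$$2^{-k(d+N)}q\,P(f)\sqsubseteq2^{-k(d+N)}Q(f).$$
Apply Lemma 5. When $Y=I$, the operation $*$ is the product of effects, and (2) holds in any CD category. ∎

## 6. Cauchy–Schwarz and Bayesian updating

In this section $\sqsubseteq$ is an enrichment. For $h:X\to A$, $f:A\to Y$ and $g:A\to Z$, the Cauchy–Schwarz and means inequalities of [1] are
$$(h;\delta;(f\otimes g))^{*2}\ \sqsubseteq\ \delta;\big((h;f^{*2})\otimes(h;g^{*2})\big),\tag{CS}$$
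$$(h;f)^{*2}\ \sqsubseteq\ h;f^{*2}.\tag{M}$$

For $\sigma:X\to A$ and $p:A\to I$, a *posterior* is any $\rho:X\to A$ with $\sigma\cdot p=\rho\cdot(\sigma;p)$. Every Bayesian inverse $p^\dagger_\sigma$ is a posterior. Validity increase is the statement
$$\sigma;p\ \sqsubseteq\ \rho;p.\tag{V}$$
The case $X=I$ is the one treated in [1].

All three follow from a single principle, whose statement needs neither coins nor comparators. Let $\tau$ swap the two copies of $A$ in $A\otimes A\otimes V$, and let $\pi_V$ discard both. For a weight $r$, put $r^\tau(a,a',v,x)=r(a',a,v,x)$.

> **Swap principle.** If $F:X\to A\otimes A\otimes V$ and $(F\cdot r);\tau=F\cdot r$, then
> $$(F\cdot r);\pi_V\ \sqsubseteq\ (F\cdot r^\tau);\pi_V.\tag{S}$$

**Theorem 8.**

- (a) If there is a fair coin, (S) holds with $\lesssim$ in place of $\sqsubseteq$.
- (b) If the category is quasi-Markov, (S) holds.
- (c) (S) implies (V). Given comparators, it also implies (CS) and (M). The same implications hold with $\lesssim$ throughout.

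*Proof.* Put $G=F;\tau$. The hypothesis of (S) says that $F\cdot r=G\cdot r^\tau$.

(a) Theorem 6 gives
$$F\cdot r\lesssim(F\cdot r^\tau)\oplus(G\cdot r).$$
Now $G\cdot r=(F\cdot r^\tau);\tau$ and $\tau;\pi_V=\pi_V$. Postcompose with $\pi_V$ and use idempotence of $\oplus$.

(b) Effects are idempotent, so
$$F\cdot r=(G\cdot r^\tau)\cdot r^\tau=(F\cdot r)\cdot r^\tau\sqsubseteq F\cdot r^\tau.$$
Postcompose with $\pi_V$.

(c) For (V), put $m=\sigma;p$. Discarding the output of $\sigma\cdot p=\rho\cdot m$ gives $m=|\rho|m$. Take $V=I$ and
$$F(a,a'|x)=\rho(a|x)\,\sigma(a'|x),\qquad r=p(a').$$
Then $(F\cdot r)(a,a'|x)=\rho(a|x)\rho(a'|x)m(x)$ is symmetric. The left side of (S) is $|\rho|^2m=m$. The right side is $(\rho;p)\,|\sigma|\sqsubseteq\rho;p$. This proves (V).

For (CS), take $V=Y\otimes Z$ and
$$F(a,a',y,z|x)=h(a|x)\,h(a'|x)\,f(y|a)\,g(z|a'),\qquad r=\hat f(y,a')\,\hat g(z,a).$$
The morphisms $\varphi=(f\otimes f);\mu_Y$ and $\gamma=(g\otimes g);\mu_Z$ are symmetric in their two inputs. By (1),
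$$(F\cdot r)(a,a',y,z|x)=h(a|x)\,h(a'|x)\,\varphi(y|a,a')\,\gamma(z|a,a').$$
This is symmetric in $a,a'$. Since comparators are compatible with $\otimes$, its marginal on $V$ is the left side of (CS). On the other hand,
$$(F\cdot r^\tau)(a,a',y,z|x)=h(a|x)\,f^{*2}(y|a)\;h(a'|x)\,g^{*2}(z|a'),$$
whose marginal is the right side of (CS).

For (M), take $g=\varepsilon$ in (CS). The right side becomes $(h;f^{*2})\cdot|h|\sqsubseteq h;f^{*2}$.

Each derivation uses (S) once, followed only by $\sqsubseteq$. So each also works for $\lesssim$. ∎

By Theorem 3(a), subprobability kernels on countably determined spaces form an Archimedean category, so (S) holds exactly there. In particular, the full inequality (CS) holds for standard Borel spaces, where [1] checks only a scalar instance. Part (b) covers cartesian restriction categories and cartesian bicategories of relations. Thus (S) holds in every running example of [1], which answers question 2.

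### The factor $q$ is necessary

We use the semifield $\mathbb K\subseteq\mathbb R[[t]]$ consisting of $0$ and all series with positive constant term. It appears in Fritz's work on inequalities in preordered semifields [8], which suggested this example.

Let $\mathcal P\subseteq\mathbb R[[t]]$ consist of $\mathbb K$ together with all series whose constant term is zero and whose first nonzero coefficient is *negative*. Inspecting lowest terms shows that
$$\mathcal P+\mathcal P\subseteq\mathcal P,\qquad \mathbb K\mathcal P\subseteq\mathcal P,\qquad \mathcal P\cap-\mathcal P=\{0\},\qquad \mathcal P\cup-\mathcal P=\mathbb R[[t]].$$
So $x\le y\iff y-x\in\mathcal P$ is a total order, compatible with addition and with multiplication by $\mathbb K$.

Let $\mathsf D$ be the category of finite sets and $\mathbb K$-valued matrices $f$ with $\sum_yf(y|x)\le1$ for all $x$.

**Theorem 9.** $\mathsf D$ is a discrete partial Markov category with a fair coin. Its conditional preorder is antisymmetric and totally orders the scalars. Its nonzero scalars are cancellative. Nevertheless (V), (M), (CS) and (S) all fail.

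*Proof.* The row bound is preserved by matrix products and Kronecker products. Copy, discard, comparators and the coin $(\frac12,\frac12)$ are the usual matrices.

A conditional of $h$ is
$$c(z|y,x)=h(y,z|x)\Big/\sum_{z'}h(y,z'|x),$$
taken to be $0$ when the denominator vanishes. In that case all the summands vanish too. The row sums of $c$ are $0$ or $1$, so $c$ is quasi-total.

Entrywise division shows that $\sqsubseteq$ is the entrywise order. Nonzero scalars are cancellative because $\mathbb R[[t]]$ is a domain.

On a two-point set take
$$\sigma=\left(\tfrac12,\tfrac12\right),\qquad p=\left(\tfrac{1+t}2,\tfrac{1-t}2\right).$$
Then $\sigma;p=\frac12$, and the posterior is $\rho=(\frac{1+t}2,\frac{1-t}2)$. Since $-t^2\in\mathcal P$,
$$\rho;p=\tfrac{1+t^2}2<\tfrac12=\sigma;p,\qquad \sigma;p^2=\tfrac{1+t^2}4<\tfrac14=(\sigma;p)^2.$$
So (V) and (M) fail, and therefore (CS) and (S) fail. ∎

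Theorems 7–9 together prove Theorem C.

## 7. Antisymmetry

Question 3 has a positive answer when scalars determine all morphisms. Following [1], call a scalar $\alpha$ *zero* if $\alpha\otimes f=\alpha\otimes g$ for all parallel $f,g$.

**Proposition 10.** Suppose that $\sqsubseteq$ is an enrichment, that nonzero scalars are cancellative, and that each $f:X\to Y$ is determined by the scalars $\sigma;f;p$. If $1$ is the only invertible scalar, then $\sqsubseteq$ is antisymmetric.

*Proof.* Let $f\sqsubseteq g\sqsubseteq f$, and put $\alpha=\sigma;f;p$ and $\beta=\sigma;g;p$. Then $\alpha=\beta r$ and $\beta=\alpha s$ for some scalars $r,s$. If $\alpha$ is zero, then $\beta=\alpha s=\alpha$. Otherwise cancellation gives $sr=1$, so $s=1$, and again $\alpha=\beta$. Hence $f=g$. ∎

In general the answer is negative. Any commutative monoid is a one-object discrete partial Markov category, with all structure maps and conditionals equal to $1$. The monoid obtained by adjoining a new identity to the two-element group has no nontrivial unit, yet the two group elements divide each other.

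The next two examples show that the failure is not caused by degenerate scalars. They prove Theorem D.

### Example 11: scalars $[0,1]$

Objects are finite sets with a subset of *marked* points. A morphism is a nonnegative real matrix $f$ such that, for each marked $x$, the row $f(\cdot|x)$ is supported on marked points and has sum at most $1$. The other rows are unrestricted. A pair is marked when both its components are, and $I$ is a single marked point.

These matrices are closed under composition and tensor. They include the usual symmetries, copy, discard and comparators. The normalisation formula of Theorem 9 gives conditionals. It respects the marking because, for marked $x$, the row $h(\cdot,\cdot|x)$ is supported on marked pairs.

This is therefore a discrete partial Markov category. Its scalars are $[0,1]$, the nonzero ones are cancellative, and only $1$ is invertible.

The relation $\sqsubseteq$ is the entrywise order on marked rows and inclusion of supports on the other rows. Two marked points carry a fair coin, and this description shows that the category is Archimedean. By Theorem 8 it satisfies (CS).

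However, the effects on a single unmarked point are $[0,\infty)$, and $1\sqsubseteq2\sqsubseteq1$.

Finite substochastic matrices have the same scalars and an antisymmetric order. So no property of the monoid of scalars characterises antisymmetry.

### Example 12: one scalar, and antisymmetry on all effects

Recall the Markov category $\mathsf{Gauss}$. A morphism $\mathbb R^n\to\mathbb R^m$ is a triple $(A,b,\Sigma)$, representing the kernel $x\mapsto\mathcal N(Ax+b,\Sigma)$. This category has conditionals [7, §§6 and 11]. We adjoin formal exponential tilts to it.

A morphism is now $(A,b,\Sigma,w)$, where $w$ is a finite multiset of nonzero vectors in $\mathbb R^n$. Write $\bar w$ for the sum of these vectors. Let $A^{\mathsf T}w'$ denote the multiset obtained by applying $A^{\mathsf T}$ to each member of $w'$ and deleting zeros. Define
$$(A,b,\Sigma,w);(A',b',\Sigma',w')=\big(A'A,\ \ A'(b+\Sigma\bar w')+b',\ \ A'\Sigma A'^{\mathsf T}+\Sigma',\ \ w\uplus A^{\mathsf T}w'\big).$$

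Associativity is immediate in all components but the second. There, both bracketings of a triple composite give
$$A''A'\big(b+\Sigma\bar w'+\Sigma A'^{\mathsf T}\bar w''\big)+A''(b'+\Sigma'\bar w'')+b''.$$
The tensor takes direct sums and unites the two multisets, each embedded in its own summand. Functoriality of the tensor and naturality of the symmetry hold block by block. The morphisms with $w=\varnothing$ form a copy of $\mathsf{Gauss}$, which supplies the identities and the CD structure.

The effects on $\mathbb R^n$ form the free commutative monoid on $\mathbb R^n\setminus\{0\}$. So there is exactly one scalar. On effects, $\sqsubseteq$ is reverse inclusion of multisets, which is antisymmetric.

Every morphism has the form $k\cdot w$, where $k$ lies in $\mathsf{Gauss}$ and $w$ is an effect on the input alone. Hence a conditional of $k$ in $\mathsf{Gauss}$ is also a conditional of $k\cdot w$. So this is a partial Markov category.

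For $a\ne0$, the composition formula gives $\mathcal N(b,1)\cdot\{a\}=\mathcal N(b+a,1)$. Therefore
$$\mathcal N(0,1)\sqsubseteq\mathcal N(1,1)\sqsubseteq\mathcal N(0,1),$$
and $\sqsubseteq$ is not antisymmetric. ∎

## References

1. E. Di Lavore, M. Román, P. Sobociński, M. Széles, *Order in partial Markov categories*, ENTICS 5 (MFPS 2025). arXiv:2507.19424.
2. T. Fritz, T. Gonda, A. Lorenzin, P. Perrone, A. Shah Mohammed, *Empirical measures and strong laws of large numbers in categorical probability*. arXiv:2503.21576.
3. A. Shah Mohammed, *Partializations of Markov categories*. arXiv:2509.05094.
4. C. J. Cioffo, F. Gadducci, D. Trotta, *Between Markov and restriction. Two more monads on categories for relations*. arXiv:2508.20054.
5. C. Comfort, G. de Felice, *Finite observations, infinite behaviour: bicategorical semantics for stateful monoidal processes*. arXiv:2607.03996.
6. R. Cornish, A. Q. Wang, *A categorical account of the Metropolis–Hastings algorithm*, LICS 2026. arXiv:2601.22911.
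7. T. Fritz, *A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics*, Adv. Math. 370 (2020), 107239.
8. T. Fritz, *Abstract Vergleichsstellensätze for preordered semifields and semirings I, II*. arXiv:2003.13835 and arXiv:2112.05949.
9. J. L. Doob, *Stochastic Processes*, Wiley, 1953.
10. J. Dieudonné, *Sur le théorème de Lebesgue–Nikodym (III)*, Ann. Univ. Grenoble 23 (1948), 25–53.
11. G. Pólya, *Über positive Darstellung von Polynomen*, Vierteljschr. Naturforsch. Ges. Zürich 73 (1928), 141–145.
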